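\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The strong-coupling series determines the whole Mott lobe of the bose Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundaries of the Mott lobes of the bose Hubbard model are proved to be analytic in the hopping wherever the charge gap is open. The result holds in every dimension and at every integer filling, with no small parameter and no cutoff on the occupation numbers. An explicit resummation of the first $m$ strong-coupling coefficients gives the exact phase boundary, with an error exponentially small in $m$, on any closed range of hopping below the tip of the lobe. Every interior point of a lobe is also stable against weak magnetic fields, frustration and disorder.
\end{abstract}
\maketitle

Much of what is known quantitatively about interacting lattice particles comes from perturbation series used far outside the range where they are known to converge. The Mott transition of lattice bosons, realized in Josephson arrays and optical lattices, is a standard example. Its mean-field and scaling theory is due to Fisher et al.\ \cite{Fisher}. Freericks and Monien \cite{FM} located the boundary of the Mott phase by computing the energy of one extra particle or hole to third order in the hopping. This expansion and related ones have since been carried to high order \cite{EM,Teichmann,Wang}, and their extrapolations agree very well with simulations \cite{KWM,CS}. Such extrapolations presuppose that the boundary is analytic all the way to the tip of the lobe. Rigorous results fall well short of this. Cluster expansions establish the insulator at small hopping, away from its boundary \cite{BKU}. Fern\'andez, Fr\"ohlich and Ueltschi \cite{FFU} found the boundary to first order in the hopping, for a model with at most two bosons per site. The mean-field energy is known to be exact at infinite coordination number \cite{FPP}. Analyticity throughout a phase has been proved for several classical models \cite{Ott,DL}, including the correlation length of subcritical Potts models \cite{DG}, and for certain quantum spins in a symmetry-breaking field \cite{Wei}. The Mott insulator has no such field, and its correlations are not known to be monotone in the hopping. In this contribution we prove that the lobe boundaries are nevertheless analytic up to the tip, and that the strong-coupling series determines them exactly.

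We take the on-site repulsion as the unit of energy and work on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $L\ge3$, with $V=L^d$ sites, $z=2d$ neighbors and graph distance $|x|$. The Hamiltonian is
\begin{equation}
H=-t\sum_{x\sim y}b_x^\dagger b_y-\mu\sum_x\hat n_x+\frac12\sum_x\hat n_x(\hat n_x-1),\qquad \hat n_x=b_x^\dagger b_x ,
\end{equation}
where $t\ge0$ and the first sum runs over ordered pairs of neighbors. Fix a filling $n\ge1$, put $N=nV$, and let $E_L(k)$ be the lowest energy of $k$ bosons at $\mu=0$. As in Ref.~\cite{FM}, the candidates for the phase boundary are the defect energies
\begin{equation}
\mu_L^+=E_L(N+1)-E_L(N),\qquad \mu_L^-=E_L(N)-E_L(N-1).
\end{equation}
In the atomic limit $t=0$ they equal $n$ and $n-1$. The Mott phase is the set of hoppings with an open charge gap,
\begin{equation}
\mathcal M=\{t\ge0:\ \liminf_{L\to\infty}(\mu_L^+-\mu_L^-)>0\}.
\end{equation}
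The tip of the lobe is $t_c=\sup\{t:[0,t]\subset\mathcal M\}$. The ground-state energy per site, minimized over the particle number, has a thermodynamic limit $e(t,\mu)$ by the usual subadditivity argument. It is concave in $\mu$, and the plateau of density $n$ is the set of $\mu$ at which $-n$ is a supergradient.

\medskip\noindent
{\it Theorem.} Let $d\ge1$ and $n\ge1$.

(a) $\mathcal M$ is open in $[0,\infty)$. For $t\in\mathcal M$ the limits $\mu^\pm(t)=\lim_L\mu_L^\pm(t)$ exist, and the plateau of density $n$ is exactly $[\mu^-,\mu^+]$. For $t<t_c$,
\begin{equation}
[\mu^+(t)-\mu^-(t)]^2\le 8nz\,(t_c-t).\label{tip}
\end{equation}

(b) The functions $\mu^\pm$ and $\lim_LE_L(N)/V$ extend holomorphically to a complex neighborhood of $\mathcal M$. The Taylor series $\sum_ka_k^\pm t^k$ of $\mu^\pm$ at $t=0$ is the strong-coupling series.

(c) For every $t<t_c$,
\begin{equation}
\mu^\pm(t)=\lim_{\delta\downarrow0}\sum_{k\ge0}\frac{a_k^\pm t^k}{\Gamma(1+\delta k)} .\label{ML}
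\end{equation}
For every $\bar t<t_c$ there are $\alpha\in(0,1)$ and $C,c>0$ such that, for all $t\le\bar t$ and all $m$,
\begin{equation}
\Big|\mu^\pm(t)-\sum_{k=0}^ma_k^\pm t^k\sum_{j=k}^m[w^j]\,\phi(w)^k\Big|\le Ce^{-cm},\qquad \phi(w)=\frac{\ln(1-\alpha w)}{\ln(1-\alpha)} .\label{resum}
\end{equation}
Here $[w^j]$ extracts a Taylor coefficient.

(d) Let $t\in\mathcal M$, $\mu^-<\mu<\mu^+$ and $\ell\ge1$. There is $\delta_0>0$ with the following property for all large $L$. If $\delta_{xy}$ is any Hermitian matrix of range $\ell$ with $\sum_y|\delta_{xy}|\le\delta_0$ for all $x$, then the ground states of $H-\sum\delta_{xy}b_x^\dagger b_y$ have exactly $N$ bosons. Adding or removing $k$ bosons costs at least $\delta_0k$.

\medskip
The proof has two main steps. The first shows that an open gap excludes zeros of the partition function at nearby complex hopping. The second shows that the zero-momentum defect level is isolated, uniformly in $L$. The two-constants theorem then carries this level into the complex plane.

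We begin by writing the model as a limit of dimer models. Heeney, Lis, Ryan and Ueltschi \cite{HLRU} did this for the spin-$\frac12$ $XY$ model and derived correlation inequalities by switching. The construction below does the same for unbounded occupations. An \emph{insertion} $i$ is an operator $\varphi_i=b_x$ or $b_x^\dagger$ placed at an imaginary time, with a specified order at equal times. For a finite set $S$ of insertions, let $W(S)$ be the expectation of their time-ordered product in the empty state.

Divide time into levels of spacing $1/M$, and put $M$ vertices, called channels, at each site of each level. Draw an arrow of weight $M^{-1}[1+(tA+\mu)/M]_{yx}$ from each channel at $x$ to each channel at $y$ on the next level, where $A$ is the adjacency matrix. Give each insertion its own level, within $O(1/M)$ of its time, and one extra vertex. For $b_x^\dagger$ this vertex has arrows of weight $1/M$ into the channels at $x$. For $b_x$ it receives arrows of weight 1 from them. Consider the families of vertex-disjoint paths that lead from the creators in $S$ to the annihilators in $S$. When $k$ paths meet at a site, the sum over channels gives the factor
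\[
M(M-1)\cdots(M-k+1)/M^k=1-k(k-1)/2M+O(M^{-2}).
\]
By the Lie product formula, the total weight of these families tends to $W(S)$ as $M\to\infty$.

Now split every channel into an entrance and an exit, joined by an edge of weight 1. The path families become the perfect matchings of a bipartite graph, in which a channel is empty when its internal edge is used. The superposition of a matching for $S$ and a matching for $S'$ contains alternating paths that pair up the insertions in the symmetric difference of $S$ and $S'$. Such a path joins a creator and an annihilator of the same set, or two insertions of the same kind in different sets. \emph{Switching} a path, that is, exchanging its edges between the two matchings, is reversible and preserves the product of the weights.

Switching has two spectral consequences. First let $S$ and $S'$ propagate $k+1$ and $k-1$ bosons for a time $\tau$. Some path joins the initial and final insertions of $S$, and switching it leaves $k$ bosons in each matching. Letting $\tau\to\infty$ shows that $E_L(k)$ is convex in $k$. Next let both sets propagate $N$ bosons. If no path joins the initial time to the final time, switching all paths attached to the initial time exchanges the two initial configurations. These terms therefore cancel in every $2\times2$ minor of $e^{-\tau H}$. In each remaining term, one switch produces $N+1$ and $N-1$ bosons. Comparing decay rates as $\tau\to\infty$, the second $N$-boson level $E_L'(N)$ obeys
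\begin{equation}
E_L'(N)-E_L(N)\ge\mu_L^+-\mu_L^-\ge0 .\label{neutral}
\end{equation}
Convexity statements of this kind were obtained for bounded occupations in Refs.~\cite{Wei,Jiang}.

Let $\psi\ge0$ be the normalized $N$-boson ground state, which is unique and translation invariant. Let $\langle\cdots\rangle$ be its time-ordered expectation. This is obtained from $W$ by adding $n$ creators per site at time $-\beta$ and $n$ annihilators per site at time $\beta$, normalizing, and letting $\beta\to\infty$. Switching the path from $i$, for the pairs of sets $(\{i,j,k,l\},\emptyset)$ and $(\{i,j\},\{k,l\})$, gives the Gaussian-type inequality \cite{Newman,HLRU}
\begin{equation}
|\langle ijkl\rangle-\langle ij\rangle\langle kl\rangle|\le\langle ik\rangle\langle jl\rangle+\langle il\rangle\langle jk\rangle .\label{four}
\end{equation}

From now on we assume
\begin{equation}
t\le\bar t,\qquad \varepsilon_+=\mu_L^+-\mu\ge\varepsilon_*,\qquad\varepsilon_-=\mu-\mu_L^-\ge\varepsilon_* ,\label{hyp}
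\end{equation}
with $\varepsilon_*>0$ and $\bar t<\infty$ arbitrary. All constants depend only on $d,n,\bar t,\varepsilon_*$ and $\ell$, and never on $L$. By convexity, $\psi$ is the ground state on the whole Fock space. Call its energy $\mathcal E$ and put $T^\tau=e^{-\tau(H-\mathcal E)}$. The two kinds of defect are treated together. For a particle, $c_x=b_x^\dagger$ and $\varepsilon=\varepsilon_+$. For a hole, $c_x=b_x$ and $\varepsilon=\varepsilon_-$. Define
\begin{equation}
\chi_x=c_x\psi,\quad\chi=\sum_x\chi_x,\quad g(x,\tau)=(\chi_x,T^\tau\chi_0),\quad g(\tau)=\sum_xg(x,\tau).
\end{equation}
A subscript $\pm$ on $g$ indicates the kind of defect. Inequalities between vectors or kernels are meant entry by entry in the occupation basis.

We need two a priori bounds. With $B=V^{-1/2}\sum_xb_x$,
\begin{equation}
\varepsilon_+g_+(0)+\varepsilon_-g_-(0)\le\langle[B,[H,B^\dagger]]\rangle=2n-zt-\mu\le2n ,\label{sumrule}
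\end{equation}
because convexity gives $\mu\ge E_L(1)-E_L(0)=-zt$. Since $g(0)\ge1$, it follows that $\mu$ is bounded, $\varepsilon\le2n$, and $g(\tau)\le Ce^{-\varepsilon\tau}$.

For the second bound, take a ground state of $H'=H-\hat n_x$. In it, $0\le\langle b_y^\dagger[H',b_y]\rangle$ for every $y$. At a site of maximal density $\rho$ this gives $\rho^2-\rho\le(\mu+1+zt)\rho$, so $\rho\le C$. The ground energy of $H'$ is thus at least $\mathcal E-C$, that is, $\hat n_x\le H-\mathcal E+C$ as operators. The same commutator, taken in $\psi$, bounds $\langle\hat n_x^2\rangle$. Hence
\begin{equation}
\|b_xT\|,\ \|b_x^\dagger T\|\le C,\qquad\langle\hat n_x^2\rangle\le C .\label{local}
\end{equation}

Next consider two matchings with the same creators at time $-\beta$. The first contains $c_0$ at time 0 and ends at time $m$ with the annihilators of a fixed configuration $\eta'$. The second ends at time $m$ with the annihilators of a configuration that is summed against $\psi$. The path from $c_0$ ends at one of the annihilators at time $m$, at a site $y$ say. This annihilator belongs to the first matching for a particle and to the second for a hole. Switching the path gives, in both cases, the Simon--Lieb type bound \cite{SL,HLRU}
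\begin{equation}
T^m\chi_0\le\sum_yg(y,m)\,\chi_y .\label{SL}
\end{equation}
Therefore $g(\tau+m)\le g(\tau)g(m)$. By the Perron--Frobenius theorem $g(\tau)\sim Ze^{-\varepsilon\tau}$ with $Z>0$. Thus $Z\le Z^2$, and
\begin{equation}
Z\ge1,\qquad e^{-\varepsilon\tau}\le g(\tau)\le Ce^{-\varepsilon\tau}.\label{Z}
\end{equation}

Let $G(x,\tau)=\langle b_x(\tau)b_0^\dagger(0)\rangle$ and $X(\lambda)=\int d\tau\sum_xe^{\lambda|x|}G(x,\tau)$. By Eqs.~(\ref{sumrule}) and (\ref{Z}), $1/\varepsilon_\pm\le X(0)\le2n/\varepsilon_*^2$. By Eq.~(\ref{four}), the connected correlation of $b_x(\tau)b_0^\dagger(0)$ with $(b_u^\dagger b_v)(s)$ has modulus at most $G(x-u,\tau-s)G(v,s)$. So $|\partial_tX(0)|\le zX(0)^2$ as long as $\varepsilon_\pm>0$, just as in $\varphi^4$ theory \cite{GJ}. At fixed $\mu$ this yields
\begin{equation}
\varepsilon_\pm(t')\ge\varepsilon_*^2/2n-z|t'-t|\label{persist}
\end{equation}
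whenever the right side is positive. Choosing $\mu$ in the middle of the gap shows that $\mathcal M$ is open. It also gives Eq.~(\ref{tip}), once the limits $\mu^\pm$ are known to exist.

The same estimate gives decay in space. Let $Q=\sum_u|u|\hat n_u$. The connected correlation of $b_x(\tau)b_0^\dagger(0)$ with $Q(s)$ vanishes as $s\to\pm\infty$, and its only jump, at $s=\tau$, has size $|x|G(x,\tau)$. Its derivative in $s$ is the connected correlation with $[H,Q]$, a sum of terms $b_u^\dagger b_v$ with coefficients at most $t$ in modulus. Hence
\[
|x|\,G(x,\tau)\le t\int ds\sum_{u\sim v}G(x-u,\tau-s)\,G(v,s).
\]
This implies $X'\le zte^\lambda X^2$. With $Y(\lambda)=\sup e^{\lambda|x|}G$ it also implies $\partial_\lambda(e^{\lambda|x|}G)\le zte^\lambda XY$. Since $X(0)\le C$ and $Y(0)\le n+1$, both remain bounded up to some fixed $\lambda>0$. Combining this with $G\le(n+1)e^{-\varepsilon_*|\tau|}$, we find $\kappa>0$ such that
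\begin{equation}
G(x,\tau)\le Ce^{-\kappa(|x|+|\tau|)} .\label{decay}
\end{equation}

We now turn to complex couplings. Take any finite set of insertions, and assign each to a \emph{cell} in $\Lambda\times\mathbb Z$ within distance $\ell+1$ of its position. Some insertions are grouped into disjoint \emph{bonds} $e=\{i,j\}$, each consisting of a creator and an annihilator of the same cell. The others carry sources $h_i$. Put
\begin{equation}
P=\Big\langle\prod_i(1+h_i\varphi_i)\prod_{e=\{i,j\}}(1+\lambda_e\varphi_i\varphi_j)\Big\rangle .
\end{equation}
The \emph{mass} of $h$, or of $\lambda$, is the largest sum of its absolute values over one cell.

\medskip\noindent
{\it Proposition 1.} There are $r,\delta_1>0$ such that $P\ne0$ for all complex $h$ of mass at most $r/2$ and all complex $\lambda$ of mass at most $\delta_1$.

\medskip
To prove this, first let $\lambda\ge0$. Up to a factor, a bond is then an edge of weight $1/\lambda_e$ between two vertices that are always present. So Eq.~(\ref{four}) holds in the presence of bonds. It shows that adding the bond $\{k,l\}$ raises $\langle ij\rangle$ by at most $\lambda_{kl}(\langle ik\rangle\langle lj\rangle+\langle il\rangle\langle kj\rangle)$. After all bonds are added, $\langle ij\rangle$ is bounded by a sum over chains from $i$ to $j$, with a factor $\lambda_e$ for each bond visited and the bound (\ref{decay}) for each step. If $\lambda$ has mass at most a small constant $\lambda_*$, this sum converges geometrically:
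\begin{equation}
\langle ij\rangle_\lambda\le Ce^{-\kappa\,{\rm dist}(i,j)/2}.\label{decay2}
\end{equation}

The Heilmann--Lieb theorem \cite{HL} states that a monomer-dimer partition function with nonnegative edge weights does not vanish when all monomer weights have positive real part. Here the monomer weights are $1/h_i$ on the sources and zero elsewhere. By Hurwitz's theorem the conclusion survives these zero weights and the limits $M,\beta\to\infty$. Since $P$ is even in $h$, the polynomial $p(s)=P|_{h={\rm i}s}/P|_{h=0}$ is real, affine in each variable, and \emph{stable}: it has no zeros with all ${\rm Im}\,s_i>0$. For such a polynomial, $p_ip_j-p\,p_{ij}\ge0$ at all real points \cite{Branden}. Subscripts denote derivatives.

Put $f=-\ln p$ where $p>0$, so that $f_{ij}\ge0$. Let $i,j,k$ be distinct, shift $s_k$ by $\sigma$, and write $u=1+\sigma p_k/p$. A direct expansion gives
\[
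(p_ip_j-p\,p_{ij})(s+\sigma e_k)=p(s)^2\,[\,u^2f_{ij}+u\sigma f_{ijk}+\sigma^2f_{ik}f_{jk}\,].
\]
This is nonnegative for all $\sigma$, so its discriminant is nonpositive (compare Ref.~\cite{WW}). With $A_{ij}=\sqrt{f_{ij}}$,
\begin{equation}
|f_{ijk}|\le2A_{ij}A_{jk}A_{ki}.\label{three}
\end{equation}
For repeated indices this holds with equality, because $f_{ii}=f_i^2$.

Along a real ray $\theta s$, Eq.~(\ref{three}) gives $A_{ij}(\theta)\le A_{ij}(0)+\int_0^\theta\sum_k|s_k|A_{ik}A_{kj}$. Thus $\nu=\max_i\sum_jA_{ij}|s_j|$ obeys $\nu(\theta)\le\nu(0)+\int_0^\theta\nu^2$. At the origin $A_{ii}=0$ and $A_{ij}^2=\langle ij\rangle_\lambda$. By Eq.~(\ref{decay2}) there is $r>0$ such that $\nu(0)\le\frac12$ whenever $s$ has mass at most $2r$. Then $\nu\le1$ for $\theta\le1$. The derivative $|df/d\theta|\le\sum_i|s_i|A_{ii}$ stays bounded, so $p$ cannot reach zero.

Hence $p>0$ on every real box $|s_i|\le r_i$ whose radii have mass at most $2r$. Substitute $s_i=r_i(w_i-1)/(w_i+1)$ and multiply by $\prod_i(1+w_i)$. The result is a stable polynomial in $w$. Its coefficients are the values of $p$ at the corners of the box, and so are positive. A stable polynomial with nonnegative coefficients has a stable homogenization \cite{BBL}. Multiplying all variables of the homogenization by ${\rm i}$ shows that there are no zeros with all ${\rm Re}\,w_i>0$, that is, with all $|s_i|<r_i$. So $P\neq0$ for complex $h$ of mass at most $r$ and $\lambda\ge0$ of mass at most $\lambda_*$.

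The bonds are now made complex one cell at a time, by a variant of Asano contraction \cite{Asano}. The induction hypothesis is that $P\neq0$, for every set of insertions, under two conditions. In the cells already treated, $h$ and $\lambda$ are complex with masses at most $r/2$ and $\delta_1$. In the other cells, $h$ has mass at most $r$, and $\lambda\ge0$ has mass at most $\lambda_*$.

Take a new cell whose sources have mass at most $r/2$, and regard $P$ as a function $\Phi(\lambda)$ of the bonds in that cell. Let $\lambda\ge0$ have mass at most $\lambda_*$. Replace one bond $e$ by equal sources $h$ on its two insertions. This gives a polynomial in $h$ of degree at most two, with constant term $\Phi|_{\lambda_e=0}$ and $h^2$ coefficient $\partial_e\Phi$. By hypothesis it has no root with $|h|\le r/4$. Therefore $|\partial_e\Phi|\le K|\Phi|_{\lambda_e=0}|$ with $K=16/r^2$. Removing the bonds one by one gives $|\Phi(\lambda)|\le e^{K\lambda_*}|\Phi(0)|$.

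Since $\Phi$ is affine in each $\lambda_e$, the coefficient of a product of $k$ bond variables is a $k$-fold finite difference with steps $\lambda_*/k$. Its modulus is at most $(2k/\lambda_*)^ke^{K\lambda_*}|\Phi(0)|$. For complex $\lambda$ of mass at most $\delta_1$,
\[
\Big|\frac{\Phi(\lambda)}{\Phi(0)}-1\Big|\le e^{K\lambda_*}\sum_{k\ge1}\frac{\delta_1^k}{k!}\Big(\frac{2k}{\lambda_*}\Big)^k<1
\]
if $\delta_1$ is small enough. The choice does not depend on the number of bonds in the cell. This completes the induction and proves Proposition 1.

Two bounds follow for complex bonds of mass at most $\delta_1$. Giving $k$ insertions a common source and bounding the product of the roots, we get
\begin{equation}
|\langle\varphi_1\cdots\varphi_k\rangle_\lambda|\le(2k/r)^k .\label{moments}
\end{equation}
Next put a source $h$ on $c_0(0)$ and a common source $h'$ on all $c_y^\dagger(\tau)$. Then $P=P_0(h')+hP_1(h')$, with $P_1(0)=0$ and $|P_1/P_0|\le4/r$ for $|h'|\le r/4$. Cauchy's estimate gives
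\begin{equation}
\Big|\sum_y\langle c_y^\dagger(\tau)c_0(0)\rangle_\lambda\Big|\le16/r^2 .\label{sum}
\end{equation}
To perturb the Hamiltonian, place bonds $1+\delta_{xy}b_x^\dagger b_y\,ds$ on a time grid of spacing $ds$ in $[-S,S+\tau]$. As $ds\to0$, the evolution in this window becomes that of $H'=H-\sum\delta_{xy}b_x^\dagger b_y$. The limit is elementary because only finitely many finite-dimensional sectors occur. The bounds persist if $\max_x\sum_y|\delta_{xy}|<\delta_1$ and the denominator $(\psi,e^{-(2S+\tau)H'}\psi)$ is nonzero.

This proves part (d). Let $\delta$ be Hermitian, so that the denominator is positive, and let $S\to\infty$. The state $\psi$ is projected onto a normalized $N$-boson eigenvector $\Omega$ of $H'$, with some energy $\mathcal E'$. By Eq.~(\ref{moments}), $(O\Omega,e^{-\tau(H'-\mathcal E')}O\Omega)$ is bounded in $\tau$ for every monomial $O$ in the $b_x$ and $b_x^\dagger$. The vectors $O\Omega$ span all states of finite particle number, so $\Omega$ is a ground state. Take $\delta_0=\delta_1/3$ and apply this with $\delta$ replaced by $\delta\pm\delta_0{\bf 1}$. The $N$-boson sector remains lowest when $\mu$ is shifted by $\pm\delta_0$, which is the assertion.

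We can also finish part (a). For $t\in\mathcal M$, take a subsequence along which $\mu_L^\pm$ converge, and fix $\mu$ strictly between the limits. By convexity, the interval between the limits lies in the plateau. Conversely, let $\mu'>\mu$ lie in the plateau. Then $H-\mathcal E\ge k(\mu'-\mu)-o(V)$ on states of $N+k$ bosons, uniformly in $k$. Let $P_\tau(h)$ have the source $h$ on every $b_x^\dagger(0)$ and every $b_x(\tau)$, and no bonds. Expanding in the number of added bosons gives, for real $h$,
\[
P_\tau(h)\le e^{\tau\,o(V)}P_0\big(he^{-\tau(\mu'-\mu)/2}\big).
\]
By Proposition 1, each $\partial_i\ln P$ is bounded for small complex sources. So $\ln P_\tau(h)=V[h^2g_+(\tau)+O(h^4)]$, uniformly in $L$. Letting $L\to\infty$ and then $h\to0$, we find $\limsup g_+(\tau)\le Ce^{-\tau(\mu'-\mu)}$. Comparison with Eq.~(\ref{Z}) at large $\tau$ shows that $\mu'\le\lim\mu_L^+$. Holes are treated in the same way. Every subsequential limit is thus an end of the plateau, and part (a) follows.

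The second main step is the analog of the mass gap estimate of Ornstein--Zernike theory \cite{CIV}.

\medskip\noindent
{\it Proposition 2.} There is $\gamma>0$ such that, under Eq.~(\ref{hyp}) and for $t>0$, the second level of $H-\mathcal E$ among the translation-invariant states with one defect is at least $\varepsilon+\gamma$.

\medskip
We first refine Eq.~(\ref{SL}). Place $c_0$ two levels before level 0, and record the configuration $\eta$ of the first matching on level $-1$. The path from $c_0$ crosses level 0 only through internal edges of channels. Let $x$ be the site of its last crossing. Split the kernel $T^m(\eta',\eta)\chi_0(\eta)$ as $K_1+K_2$, according to whether $|x|\le m^2$ or $|x|>m^2$. (We pass to a subsequence in $M$ and $\beta$ if necessary.) For functions $F\ge0$ of $\eta$ we claim
\begin{align}
K_1F&\le\sum_{|x|\le m^2}\sum_yg(y-x,m)\,c_yT^mc_x^\dagger(F\chi_0),\label{near}\\
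K_2\,1&\le\sum_{|x|>m^2}g(x,0)\,T^m\chi_x .\label{far}
\end{align}
For Eq.~(\ref{near}), switch only the part of the path after the last crossing. This leaves $\eta$ unchanged. To repair the cut channel, delete its internal edge and insert $c_x^\dagger$ in the first matching and $c_x$ in the second. For Eq.~(\ref{far}), switch the part before the last crossing, and insert $c_x$ in the first matching and $c_x^\dagger$ in the second. In both cases the old pair can be recovered from the new one. The new insertions contribute a weight $1/M$ and use the same channel. By the symmetry among channels, this equals the weight of letting them use independent channels divided by $M^2$ for each of the $M$ choices of channel, after the factor $M$ needed to undo their weight is restored. The factors of $M$ therefore cancel, and the bounds follow.

Let $\theta_u$ denote translation by $u$, and define
\[
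JF=\sum_u\theta_u(F\chi_0),\qquad\|F\|_4^4=\sum_\eta\chi_0(\eta)^2F(\eta)^4 .
\]
Note that $J1=\chi$. We show that $T^m$ contracts this norm up to a bounded remainder, in the manner of quasi-compactness arguments \cite{Hennion}. Precisely, there are constants $m$ and $C_0$ such that for every $F\ge0$ with $\|F\|_4\le1$,
\begin{equation}
e^{\varepsilon m}T^mJF\le C_0\chi+JF'\quad\text{for some }F'\ge0\text{ with }\|F'\|_4\le\tfrac14 .\label{contract}
\end{equation}

For weights $a(y)\ge0$ put $D=\sum_ya(y)\chi_y$. For any function $\rho\ge0$ we have $\sum_u\theta_u(\rho D)=JF'$ with $F'=\sum_ya(y)\theta_{-y}\rho$. Since $a(y)\chi_y\le D$,
\begin{equation}
\|F'\|_4\le\sum_ya(y)^{1/2}\Big(\sum_\eta D^2\rho^4\Big)^{1/4}.\label{lift}
\end{equation}
If a nonnegative kernel satisfies $K1\le D$, then $\rho=KF/D$ obeys $\rho^2D\le K(F^2)$ by the Schwarz inequality. Also, the Hilbert norm of $F^2\chi_0$ is $\|F\|_4^2\le1$.

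For $K_2$ take $a(y)=\sum_{|x|>m^2}g(x,0)g(y-x,m)$. Then $K_21\le D$ by Eqs.~(\ref{far}) and (\ref{SL}). As $K_2(F^2)\le T^m(F^2\chi_0)$ has norm at most 1, Eqs.~(\ref{lift}) and (\ref{decay}) give a contribution to $F'$ of norm at most $Ce^{\varepsilon m-\kappa m^2/4}$.

For $K_1$ take $a(y)=\sum_{|x|\le m^2}g(y-x,m)$. Then $K_11\le D$ by Eq.~(\ref{SL}). In Eq.~(\ref{near}), applied to $F^2$, the operator $T^m$ acts on $N$-boson states. Separate off its projection onto $\psi$, and bound the rest by Eqs.~(\ref{neutral}) and (\ref{local}). This gives
\[
\rho^2D\le K_1(F^2)\le C_1D+v,\qquad\|v\|\le Cm^{2d}e^{-\varepsilon m-2\varepsilon_*m}.
\]
The part of $\rho D$ where $\rho^2\le2C_1$, summed over translations, is at most a multiple of $\chi$ that depends only on $m$. On the remaining part, $\rho^2D\le2v$. Equations (\ref{Z}) and (\ref{decay}) give $\sum_ya(y)^{1/2}\le Cm^{3d}e^{-\varepsilon m/2}$. By Eq.~(\ref{lift}), this part contributes at most $Cm^{4d}e^{-\varepsilon_*m}$ to $\|F'\|_4$. Taking $m$ large proves Eq.~(\ref{contract}).

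Now let a real translation-invariant eigenvector, orthogonal to the lowest one, have energy $\varepsilon+\gamma'$. We may assume $e^{\gamma'm}\le2$. Its positive and negative parts $w_\pm$ are both nonzero, and $w_\pm\le e^{(\varepsilon+\gamma')\tau}T^\tau w_\pm$ for all $\tau$. Rescale each so that $\min\{\|F\|_4:F\ge0,\ w_\pm\le JF\}=1$. The minimum is finite because $w_\pm=J(w_\pm/\chi)$. Put $f_\pm=\min(w_\pm/\chi,2C_0)$. By Eq.~(\ref{contract}), $w_\pm\le J(f_\pm+2F_\pm')$ with $\|F_\pm'\|_4\le\frac14$. Hence
\begin{equation}
w_\pm\ge Jf_\pm,\qquad0\le f_\pm\le2C_0,\qquad\|f_\pm\|_4\ge\tfrac12 .\label{f}
\end{equation}
H\"older's inequality gives $\|JF\|^2\le V\sum_yg(y,0)^{1/2}\|F\|_4^2$, so $\|w_\pm\|^2\le CV$. We show below that, for some constants $m'$ and $c>0$,
\begin{equation}
(f_+\chi_0,T^{m'}f_-\chi_0)\ge c .\label{mix}
\end{equation}
Then $(w_+,T^{m'}w_-)\ge cV$. The normalized vectors $w_\pm/\|w_\pm\|$ are orthogonal. Using their sum as a trial state gives $e^{-\varepsilon m'}\ge e^{-(\varepsilon+\gamma')m'}+c'$ with a constant $c'>0$. This bounds $\gamma'$ from below and proves Proposition 2.

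To prove Eq.~(\ref{mix}), write $f_\pm\chi_0=c_0(\bar f_\pm\psi)$. Here $\bar f_\pm(\xi)$ is the value of $f_\pm$ on the configuration obtained by creating the defect at the origin of $\xi$, and is zero if that is impossible. For $k$-boson vectors the Feynman--Kac formula reads
\[
(v',T^{m'}v)=\frac{e^{m'\mathcal E}}{k!}\int\prod_{i=1}^kd\omega_i\;\tilde v(\xi_0)\,\tilde v'(\xi_{m'})\exp\Big(-\sum_{i<j}\int_0^{m'}\delta_{\omega_i(s),\omega_j(s)}\,ds\Big).
\]
The $\omega_i$ are nearest-neighbor paths, $\xi_s$ is their occupation at time $s$, and $\tilde v(\xi)=v(\xi)\prod_x\sqrt{\xi(x)!}$. A path with $j$ jumps has measure $t^je^{\mu m'}$ times Lebesgue measure on its jump times. For $v=v'=\psi$ the formula defines a probability law, with expectation $\mathbb E$.

By Eqs.~(\ref{f}) and (\ref{local}), $\mathbb E\bar f_\pm\ge c$. By Eq.~(\ref{neutral}) we can then fix $m'$ so that $\mathbb E[\bar f_-(\xi_0)\bar f_+(\xi_{m'})]\ge c^2/2$. The expected total number of jumps is $m't\langle\sum_{x\sim y}b_x^\dagger b_y\rangle\le m'ztN$. By translation invariance and Markov's inequality, there are constants $R$ and $R'$ such that at least $c^2/4$ of the last lower bound comes from families with the following three properties. Each path that starts or ends at the origin has at most $R$ jumps. The time integral of the number of bosons within distance $R$ of the origin is at most $R'$. At most $R'$ bosons are at the origin at time $m'/2$.

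For a particle, add to such a family a path that rests at the origin. This changes the weight by a factor of at least $e^{\mu m'-R'}$. The overcounting is at most $\xi_0(0)$, which is absorbed by $\widetilde{b_0^\dagger v}(\xi)=\xi(0)\tilde v(\xi-e_0)$. This gives Eq.~(\ref{mix}).

For a hole, $\widetilde{b_0v}(\xi)=\tilde v(\xi+e_0)$, and a contributing family has a path $\omega$ starting at the origin and a path $\omega'$ ending there. If they coincide, delete this path. The interaction can only decrease, and the integral over the deleted path is at most $e^{(\mu+zt)m'}$. Otherwise replace both by a single path that runs through $\omega'$ and then $\omega$ at double speed. The change of measure is at most $4^Re^{\mu m'}$, and the new interaction is at most $R'$. The new path is one of at most $R'+1$ paths at the origin at time $m'/2$. In both cases one boson has been removed from the origin at each end, and the old weight is at most a constant times the new one. This proves Eq.~(\ref{mix}) for holes.

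We can now continue the defect energy to complex hopping. Fix $t_0\in\mathcal M$, $\mu$ in the middle of the gap, and $L$ large. Apply Eq.~(\ref{sum}) at $t_0$ with $\delta=(t-t_0)A$, for complex $t$ in a small disk about $t_0$. The denominator is nonzero by Proposition 1 and Hurwitz's theorem. For real $t>0$ the ratio tends, as $S\to\infty$, to the ground-state function $g_t(\tau)$ at hopping $t$. By Vitali's theorem, $g_t(\tau)$ extends holomorphically to the disk, with
\begin{equation}
|g_t(\tau)|\le C\quad\text{for all }\tau\ge0 .\label{bounded}
\end{equation}
The radius is independent of $L$ and $\tau$. After shrinking it, Eq.~(\ref{persist}) shows that Eq.~(\ref{hyp}) holds, with a smaller $\varepsilon_*$, on the radius $I$ that points from $t_0$ to the right. Proposition 2 then gives on $I$
\begin{equation}
g_t(\tau)=Z(t)e^{-\varepsilon(t)\tau}+O(e^{-(\varepsilon(t)+\gamma)\tau}),\qquad1\le Z(t)\le C .\label{pole}
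\end{equation}
At $t=0$ this holds with no remainder.

Put $\varepsilon_0=\varepsilon(t_0)$. Equations (\ref{Z}) and (\ref{bounded}) give $e^{-\varepsilon(t)\tau}\le Ce^{-\varepsilon_0\tau}+C|t-t_0|$. Fixing one large $\tau$ and shrinking the disk again, we get $\varepsilon(t)\ge\varepsilon_0-\gamma/8$ on $I$. For integers $k\ge1$ define
\[
u_k(t)=e^{\varepsilon_0k}g_t(k),\qquad D_k=u_{k+1}u_{k-1}-u_k^2 .
\]
The leading term of Eq.~(\ref{pole}) cancels in $D_k$, so $|D_k|\le Ce^{-3\gamma k/4}$ on $I$. On the whole disk, $|D_k|\le Ce^{2\varepsilon_0k}$. The two-constants theorem \cite{Ransford} bounds $|D_k(t)|$ by the geometric mean of these two estimates, the first being weighted by the harmonic measure of $I$ in the slit disk. This harmonic measure tends to 1 as $t\to t_0$. On a smaller disk, still independent of $L$, we therefore have
\begin{equation}
|D_k(t)|\le Ce^{-\gamma k/2}.\label{hankel}
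\end{equation}

The ratios $q_k=u_{k+1}/u_k$ satisfy $q_k-q_{k-1}=D_k/(u_ku_{k-1})$. Put $\zeta=1-e^{-\gamma/8}$ and fix $k_0$ large. By Eq.~(\ref{pole}) at $t_0$ and Eq.~(\ref{bounded}), we have $|u_{k_0}|\ge\frac12$ and $|q_{k_0}-1|\le\zeta/2$ on a sufficiently small disk. Suppose that $|q_j-1|\le\zeta$ for $k_0\le j<k$. Then $|u_j|\ge\frac12e^{-\gamma j/8}$ for $k_0\le j\le k$, and Eq.~(\ref{hankel}) gives $|q_k-q_{k-1}|\le4Ce^{-\gamma k/4}$. If $k_0$ is large, these increments sum to less than $\zeta/2$, so the induction continues for all $k$.

Hence $q_k$ converges uniformly to a holomorphic function $q$ with $|q-1|\le\zeta$. For real $t>0$, $q=e^{\varepsilon_0-\varepsilon(t)}$. So $\mu_L^\pm$ is holomorphic and bounded on a disk about $t_0$, uniformly in $L$. By part (a) and Vitali's theorem it converges there to a holomorphic extension of $\mu^\pm$. The same limiting argument, with Eq.~(\ref{moments}) in place of Eq.~(\ref{sum}), applies to $\partial_tE_L(N)/V=-\sum_{y\sim0}\langle b_0^\dagger b_y\rangle$, and hence to the energy. At $t=0$ the Mott state and the zero-momentum defect states are nondegenerate in their sectors. The Taylor coefficients of $\mu_L^\pm$ are thus those of Rayleigh--Schr\"odinger perturbation theory, and they converge to the $a_k^\pm$. This proves part (b).

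Equation (\ref{ML}) is now Mittag-Leffler's theorem \cite{Hardy}, which sums a Taylor series at any point reached by analytic continuation along a straight segment from the origin. For Eq.~(\ref{resum}) we use the conformal map familiar from Barvinok's interpolation method \cite{Barvinok}. Put $\sigma=-1/\ln(1-\alpha)$. On the disk $|w|\le[1-e^{-1}(1-\alpha)]/\alpha$, whose radius exceeds 1,
\[
-\sigma\ln2\le{\rm Re}\,\phi\le1+\sigma,\qquad|{\rm Im}\,\phi|\le\pi\sigma/2 .
\]
For $\alpha$ close to 1, the function $\mu^\pm(t\phi(w))$ is therefore holomorphic and bounded on this disk, uniformly in $t\le\bar t$. Its Taylor series converges geometrically at $w=1$, where $\phi=1$. Since $\phi(0)=0$, its $m$th partial sum is the one in Eq.~(\ref{resum}). The theorem is proved.

In one dimension the tip is expected to be a Kosterlitz--Thouless point, and the lower boundary is found numerically to bend back \cite{EM,KWM}. The theorem shows that no singularity of either boundary precedes the tip. In higher dimensions it likewise excludes kinks and jumps along the sides of a lobe. In infinite dimensions, mean-field theory gives $(\mu^+-\mu^-)^2=1-2(2n+1)zt+(zt)^2$ \cite{Fisher}. Near the tip this is $4\sqrt{n(n+1)}\,z(t_c-t)$, which has the exponent of Eq.~(\ref{tip}) and differs from that bound by a factor of at most two.

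Several questions are not settled here. The constants in Eq.~(\ref{resum}), including $\alpha$, have not been evaluated, and they deteriorate as $\bar t\to t_c$. We make no claim about the convergence of Pad\'e approximants. We have not shown that $t_c$ is finite, that the gap cannot reopen beyond it, or that the adjacent phase is superfluid. If it does reopen, parts (a), (b) and (d) apply there as well. In conclusion, wherever the charge gap is open, the single-defect energies are the exact boundaries of the Mott insulator and are analytic in the hopping. The series begun in Ref.~\cite{FM} determines these boundaries from the atomic limit to the tip of the lobe, in every dimension and at every integer filling.

\begin{thebibliography}{99}
\bibitem{Fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B {\bf 40}, 546 (1989).
\bibitem{FM} J. K. Freericks and H. Monien, arXiv:cond-mat/9307011; Phys. Rev. B {\bf 53}, 2691 (1996).
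\bibitem{EM} N. Elstner and H. Monien, arXiv:cond-mat/9807033 and cond-mat/9905367.
\bibitem{Teichmann} N. Teichmann, D. Hinrichs, M. Holthaus, and A. Eckardt, arXiv:0810.0643 and 0904.0905.
\bibitem{Wang} T. Wang, X.-F. Zhang, C.-F. Hou, S. Eggert, and A. Pelster, arXiv:1801.01862.
\bibitem{KWM} T. D. K\"uhner, S. R. White, and H. Monien, Phys. Rev. B {\bf 61}, 12474 (2000).
\bibitem{CS} B. Capogrosso-Sansone, \c{S}. G. S\"oyler, N. Prokof'ev, and B. Svistunov, Phys. Rev. A {\bf 77}, 015602 (2008).
\bibitem{BKU} C. Borgs, R. Koteck\'y, and D. Ueltschi, Commun. Math. Phys. {\bf 181}, 409 (1996); N. Datta, R. Fern\'andez, and J. Fr\"ohlich, J. Stat. Phys. {\bf 84}, 455 (1996).
\bibitem{FFU} R. Fern\'andez, J. Fr\"ohlich, and D. Ueltschi, Commun. Math. Phys. {\bf 266}, 777 (2006).
\bibitem{FPP} S. Farhat, D. P\'erice, and S. Petrat, arXiv:2603.29562.
\bibitem{Ott} S. Ott, arXiv:1905.12928.
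\bibitem{DL} L. D'Alimonte and P. Lammers, arXiv:2603.28734.
\bibitem{DG} L. D'Alimonte and L. Gassmann, arXiv:2610.23843.
\bibitem{Wei} D. Wei, arXiv:2609.26802; see also C. Rayudu and J. Takahashi, arXiv:2607.10765.
\bibitem{HLRU} L. Heeney, M. Lis, K. Ryan, and D. Ueltschi, arXiv:2612.37706.
\bibitem{Jiang} W. Jiang, arXiv:2609.25037.
\bibitem{Newman} C. M. Newman, Z. Wahrsch. Verw. Gebiete {\bf 33}, 75 (1975).
\bibitem{SL} B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980); E. H. Lieb, {\it ibid.} {\bf 77}, 127 (1980).
\bibitem{GJ} J. Glimm and A. Jaffe, Phys. Rev. D {\bf 10}, 536 (1974).
\bibitem{HL} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. {\bf 25}, 190 (1972).
\bibitem{Branden} P. Br\"and\'en, Adv. Math. {\bf 216}, 302 (2007), Theorem 5.6.
\bibitem{WW} D. G. Wagner and Y. Wei, arXiv:0709.1269.
\bibitem{BBL} J. Borcea, P. Br\"and\'en, and T. M. Liggett, J. Am. Math. Soc. {\bf 22}, 521 (2009), Theorem 4.5.
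\bibitem{Asano} T. Asano, J. Phys. Soc. Jpn. {\bf 29}, 350 (1970); D. Ruelle, Phys. Rev. Lett. {\bf 26}, 303 (1971).
\bibitem{CIV} M. Campanino, D. Ioffe, and Y. Velenik, arXiv:math/0111274.
\bibitem{Hennion} H. Hennion, Proc. Am. Math. Soc. {\bf 118}, 627 (1993).
\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Chap. 4.
\bibitem{Hardy} G. H. Hardy, {\it Divergent Series} (Oxford University Press, 1949), Secs. 4.11 and 8.10.
\bibitem{Barvinok} A. Barvinok, {\it Combinatorics and Complexity of Partition Functions} (Springer, 2016), Sec. 2.2.
\end{thebibliography}
\end{document}
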